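# A short self-contained proof of low-rank matrix recovery from Clifford orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kueng, Zhu and Gross proved that low-rank Hermitian matrices can be recovered stably from rank-one measurements sampled from any Clifford orbit. We give a short proof from first principles. It uses no representation theory, design property, small-ball theorem or matrix concentration inequality. One argument covers both the general and the positive semidefinite version of their theorem. It also removes the factor $\log d$ from the number of measurements.

## 1. The theorem

Let $d=2^n$ with $n\ge1$. Let $\mathcal P$ be the set of $d^2$ *Pauli matrices*, the $n$-fold tensor products of the identity and the three $2\times2$ Pauli matrices. The *Clifford group* consists of the unitaries $U$ with $U^*\mathcal PU\subset\pm\mathcal P$. Fix a unit vector $z\in\mathbb C^d$ and an integer $1\le r\le d$, and put
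$$
\alpha=\frac1d\sum_{P\in\mathcal P}(z^*Pz)^4,\qquad K=1+r\alpha .
$$
Since $\sum_P(z^*Pz)^2=d$, we have $\alpha\le1$ and $K\le r+1$. The parameter $\kappa(z,r)$ of [1] equals $K^2$.

Let $a$ be a random unit vector such that $aa^*$ is uniform on the Clifford orbit of $zz^*$. The phase of $a$ plays no role. Let $a_1,\dots,a_m$ be independent copies of $a$, and let $\mathcal A(X)=(a_k^*Xa_k)_{k\le m}$. Given $y=\mathcal A(X)+\omega$, consider two programs over Hermitian $Z$:
$$
\text{(A)}\quad \min\|Z\|_1\ \text{ subject to }\ \|\mathcal A(Z)-y\|_{\ell_q}\le\eta,
\qquad\qquad
\text{(B)}\quad \min_{Z\succeq0}\|\mathcal A(Z)-y\|_{\ell_q}.
$$
Here $\|\cdot\|_1$ and $\|\cdot\|_2$ are the nuclear and Frobenius norms. We write $\sigma_r(X)$ for the sum of all but the $r$ largest singular values of $X$. The letters $C,c$ denote positive absolute constants that may change from line to line.

**Theorem 1.** *Let $m\ge CKrd$. With probability at least $1-e^{-cm/K}$, the following hold simultaneously for all Hermitian $X$, all $\omega\in\mathbb R^m$ and all $q\in[1,\infty]$.*

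*(a) If $\eta\ge\|\omega\|_{\ell_q}$, every minimizer $Z$ of (A) satisfies*
$$
\|Z-X\|_2\le\frac{2\sigma_r(X)}{\sqrt r}+C\sqrt K\,d\,m^{-1/q}\,\eta .
$$

*(b) If $X\succeq0$, every minimizer $Z$ of (B) satisfies the same bound with $\eta=\|\omega\|_{\ell_q}$.*

Since $1\le K\le d+1$, this contains both versions of the main theorem of Kueng, Zhu and Gross [1, Theorems 1 and 2]:

| | [1] | Theorem 1 |
|---|---|---|
| measurements | $CK^2rd\log d$ | $CKrd$ |
| noise factor | $K$ | $\sqrt K$ |
| failure probability for (A) | $e^{-cm/K^2}$ | $e^{-cm/K}$ |
| failure probability for (B) | $(d+1)e^{-cm/(d+1)}$ | $e^{-cm/K}$ |

### Earlier work

The only earlier proof of the full theorem that I know is the one in [1]. It rests on four sets of imported results:

1. the decomposition of $\mathrm{Sym}^4(\mathbb C^d)$ into irreducible representations of the Clifford group, from the companion paper [2] (see also [3]);
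2. Mendelson's small-ball method [4];
3. the noncommutative Khintchine and matrix Chernoff inequalities, through [5];
4. two null space theorems from [6], one for each program.

Later treatments of Clifford moments [7, 8] generalize item 1 by describing the commutants of higher tensor powers.

Huang and Li [9] showed that $O(rd)$ measurements suffice for projective 4-designs. They keep items 2 and 4 and add covariance estimates for heavy-tailed vectors. Clifford orbits are in general not 4-designs, but they are 3-designs. Gilles [10] proved recovery guarantees for 3-designs. Yang, Xiao and Zhu [11] showed that $O(d)$ samples from a 3-design, completed to a quantum measurement, stably separate pure states.

The 3-design property alone cannot give the dependence on $z$ in [1]. For stabilizer states, a fixed Pauli matrix other than $I$ lies in $\ker\mathcal A$ with probability $(1-\frac1{d+1})^m$. For orbits with $\alpha=O(1/d)$, the theorem gives failure probability $e^{-cm}$ even when $r=d$.

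### What is new

The proof below uses none of items 1–4. Its tools are elementary linear algebra, Parseval's identity, and the inequalities of Cauchy–Schwarz, Minkowski, Jensen and Markov. There are three simplifications.

- **The fourth moment follows from one random rotation** $a\mapsto(I+iP)a/\sqrt2$ and the triangle inequality in $L^4$ (Section 2). This replaces item 1. The device is an exchangeable pair, as in Stein's method.
- **Uniformity follows from one Gaussian change of measure** (Section 3). This replaces items 2 and 3. The change of measure is the PAC-Bayesian inequality of McAllester and Catoni, used for sample covariance matrices by Oliveira [12] and Mourtada [13]. The new step is to encode a matrix in the *covariances* of $O(r)$ Gaussian vectors, in the spirit of Maurey's empirical method, and to test it with a bounded ratio.
- **Both programs lead to the same cone** once $|\operatorname{tr}H|$ is added to the Frobenius norm (Section 4). The standard cone argument (cf. [14]) then replaces item 4.

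For $r=1$, Theorem 1 shows that PhaseLift needs only $O(d)$ measurements from any Clifford orbit, a question left open in [1]. Section 5, which is not needed for Theorem 1, lowers $CKrd$ to $Crd\log^2(2K)$.

## 2. Moments

### Pauli matrices

For Hermitian $A$, write $A_P=\operatorname{tr}(AP)$. The Pauli matrices are orthogonal, so
$$
A=\frac1d\sum_PA_PP,\qquad \sum_PA_P^2=d\|A\|_2^2 .
$$
Up to phases, $\mathcal P$ is the group $\mathbb F_2^{2n}$. We have $PQP=\chi(P,Q)Q$ with $\chi=\pm1$, and the functions $\chi(\cdot,Q)$ are the $d^2$ distinct characters of this group. In particular, for distinct $Q,R\ne I$, each of the four values of $(\chi(P,Q),\chi(P,R))$ occurs for exactly $d^2/4$ matrices $P$.

For Hermitian $A,B$ we have $\operatorname{tr}(APBP)=\frac1d\sum_Q\chi(P,Q)A_QB_Q$. Orthogonality of characters gives the standard identities
$$
\sum_P\operatorname{tr}(APBP)=d\operatorname{tr}A\operatorname{tr}B,\qquad
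\sum_P\big(\operatorname{tr}(APBP)\big)^2=\sum_QA_Q^2B_Q^2. \tag{1}
$$

The matrix $V_P=(I+iP)/\sqrt2$ is unitary. For $R\in\mathcal P$, the conjugate $V_P^*RV_P$ equals $R$ if $P$ and $R$ commute, and equals $iRP\in\pm\mathcal P$ otherwise. So $V_P$, like $P$, is a Clifford unitary, and the law of $aa^*$ is invariant under $a\mapsto V_Pa$ and $a\mapsto Pa$.

Put $\xi_P=a^*Pa$. Clifford unitaries permute $\mathcal P$ up to signs, so
$$
\xi_I=1,\qquad \sum_P\xi_P^2=d,\qquad \sum_P\xi_P^4=\alpha d. \tag{2}
$$

**Lemma 2.** *(i) For all $Q$ and all $R\neq R'$, we have $\mathbb E\,\xi_Q^2\xi_R\xi_{R'}=0$.*

*(ii) For distinct $Q,R\ne I$,*
$$
\mathbb E\,\xi_R^2=\frac1{d+1},\qquad \mathbb E\,\xi_R^4\le\frac\alpha d,\qquad \mathbb E\,\xi_Q^2\xi_R^2\le\frac4{d^2}.
$$

*Proof.* (i) Choose $P$ commuting with exactly one of $R,R'$. Then $a\mapsto Pa$ changes the sign of the product.

(ii) If $R$ and $R'$ anticommute, take $P$ proportional to $RR'$. Then $V_P^*RV_P=\pm R'$, so $\xi_R^2$ and $\xi_{R'}^2$ have the same law. Any two non-identity Pauli matrices anticommute with a common third one. Hence all $\xi_R^2$ with $R\ne I$ have the same law, and (2) gives
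$$
\mathbb E\,\xi_R^2=\frac{d-1}{d^2-1},\qquad \mathbb E\,\xi_R^4=\frac{\alpha d-1}{d^2-1}\le\frac\alpha d .
$$
Now let $P$ be one of the $d^2/4$ Pauli matrices that commute with $Q$ and anticommute with $R$. Applying $V_P$ gives $\mathbb E\,\xi_Q^2\xi_R^2=\mathbb E\,\xi_Q^2\xi_{R'}^2$, where $R'$ is proportional to $RP$. These $R'$ are distinct. Summing over $P$ and using (2) gives $\frac{d^2}4\mathbb E\,\xi_Q^2\xi_R^2\le d\,\mathbb E\,\xi_Q^2\le1$. ∎

### Moments of one measurement

For Hermitian $H$, define
$$
S_H=S_H(a)=d\,a^*Ha=\sum_RH_R\,\xi_R .
$$

**Lemma 3.** *For every Hermitian $H$,*
$$
\mathbb E\,S_H^2=\frac d{d+1}\big(\|H\|_2^2+(\operatorname{tr}H)^2\big),\qquad
\mathbb E\,(S_H-\operatorname{tr}H)^4\le C\big(\|H\|_2^4+\alpha\|H\|_1^2\|H\|_2^2\big).
$$

*Proof.* Lemma 2 gives $\mathbb E\,S_H^2=H_I^2+\frac1{d+1}\sum_{R\neq I}H_R^2$, which is the first formula.

For the second, put $A=H-(\operatorname{tr}H)I/d$. Then $S_A=S_H-\operatorname{tr}H$, $\|A\|_2\le\|H\|_2$ and $\|A\|_1\le2\|H\|_1$. Let $P$ be uniform on $\mathcal P$ and independent of $a$. Write $S=S_A(a)$ and $S'=S_A(Pa)$. Expanding $V_P^*AV_P$ gives
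$$
S_A(V_Pa)=\tfrac12(S+S')-d\operatorname{Im}(a^*APa). \tag{3}
$$
The left side has the same law as $S$. The pairs $(S,S')$ and $(S',S)$ have the same law, and $\mathbb E[S'\mid a]=\operatorname{tr}A=0$ by (1). Hence $\mathbb E\,S^3S'=\mathbb E\,SS'^3=0$, and
$$
\mathbb E(S+S')^4=2\,\mathbb E\,S^4+6\,\mathbb E\,S^2S'^2\le8\,\mathbb E\,S^4 .
$$
Taking $L^4$ norms in (3) therefore gives
$$
\|S\|_{L^4}\le2^{-1/4}\|S\|_{L^4}+d\,\|a^*APa\|_{L^4},
\qquad\text{so}\qquad \|S\|_{L^4}\le7d\,\|a^*APa\|_{L^4}.
$$
With $b=Aa$ we have $|a^*APa|^2=\operatorname{tr}(bb^*Paa^*P)$. We also have $d\,b^*Qb=\sum_RM_{QR}\,\xi_R$, where $M_{QR}=\operatorname{tr}(AQAR)$ is real. By (1) and Lemma 2(i),
$$
7^{-4}\,\mathbb E\,S^4\le d^2\,\mathbb E\sum_P|a^*APa|^4=\mathbb E\sum_Q(d\,b^*Qb)^2\xi_Q^2=\sum_{Q,R}M_{QR}^2\;\mathbb E\,\xi_Q^2\xi_R^2 .
$$
Split the last sum into four parts and apply Lemma 2(ii) and (1).

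- The term $Q=R=I$ equals $\|A\|_2^4$.
- The terms with exactly one of $Q,R$ equal to $I$ contribute at most $\frac2d\sum_R(A^2)_R^2=2\|A^2\|_2^2\le2\|A\|_2^4$.
- The terms with distinct $Q,R\ne I$ contribute at most $\frac4{d^2}\sum_{Q,R}M_{QR}^2=\frac4d\sum_Q\operatorname{tr}(A^2QA^2Q)=4\|A\|_2^4$.
- The terms with $Q=R\ne I$ contribute at most $\frac\alpha d\sum_QM_{QQ}^2=\frac\alpha d\sum_QA_Q^4\le\alpha\|A\|_1^2\|A\|_2^2$, because $|A_Q|\le\|A\|_1$.

Adding these proves the lemma. ∎

## 3. A uniform lower bound

Put
$$
\nu(H)=\|H\|_2+|\operatorname{tr}H|,\qquad L=4\sqrt r,\qquad
\mathcal T=\{H=H^*:\ \nu(H)=1,\ \|H\|_1\le L\}.
$$

**Proposition 4.** *If $m\ge CKrd$, then with probability at least $1-e^{-cm/K}$,*
$$
\sum_{k=1}^m|S_H(a_k)|\ge\frac{cm}{\sqrt K}\qquad\text{for all }H\in\mathcal T .
$$

*Proof.* **Step 1: a bounded statistic.** Let $\delta=\sqrt K/L$, so that $\delta\le1$. Write $H\in\mathcal T$ as the difference $H_+-H_-$ of its positive and negative parts, and let $|H|=H_++H_-$. Define
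$$
\Sigma_\pm=I+\frac dLH_\pm,\qquad p_\pm=a^*\Sigma_\pm a,\qquad u=\frac{p_+-p_-}{p_++p_-},\qquad f_H(a)=\min\Big\{1,\frac{|u|}\delta\Big\}. \tag{4}
$$
Equivalently, $f_H=\min\{1,|S_H|/W\}$ with $W=\delta(2L+S_{|H|})$. Setting $D=S_{|H|}-\|H\|_1$, we have $2\sqrt K\le W\le3\sqrt K+|D|$. In particular,
$$
f_H^2\le f_H\le\frac{|S_H|}{2\sqrt K}. \tag{5}
$$
Lemma 3, applied to $H$ and to $|H|$, gives $\mathbb E\,S_H^2\ge\frac13$, $\mathbb E\,S_H^4\le CK$ and $\mathbb E\,D^4\le CK$. Since $|S_H|=f_H\max\{|S_H|,W\}$, Cauchy–Schwarz yields
$$
\tfrac13\le\mathbb E\Big[f_H\,|S_H|\big(|S_H|+|D|+3\sqrt K\big)\Big]\le C\sqrt K\,\big(\mathbb E f_H^2\big)^{1/2}.
$$
Thus there is an absolute constant $c_0\in(0,1]$ such that
$$
\mathbb E f_H^2\ge\beta:=c_0/K\qquad\text{for all }H\in\mathcal T. \tag{6}
$$

**Step 2: replacing $H$ by Gaussian vectors.** Fix an integer $N\ge1$. For $g=(g_1^\pm,\dots,g_N^\pm)\in(\mathbb C^d)^{2N}$, define $\hat p_\pm$, $\hat u$ and $\hat f_g(a)$ as in (4), with $\frac1N\sum_jg_j^\pm(g_j^\pm)^*$ in place of $\Sigma_\pm$ and with $0/0=0$. The function $\hat f_g$ does not depend on $H$.

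Let $\mu_H$ be the law under which the $g_j^\pm$ are independent circular complex Gaussian vectors with covariances $\Sigma_\pm$. Fix $a$. Under $\mu_H$ we have $\hat p_\pm=p_\pm\Gamma_\pm$, where each $\Gamma_\pm$ is an average of $N$ independent exponential variables of mean 1 and variance 1. The identity
$$
(p_++p_-)(\hat u-u)=(1-\hat u)(\hat p_+-p_+)-(1+\hat u)(\hat p_--p_-),
$$
together with $|\hat u|\le1$, gives
$$
|\hat f_g(a)-f_H(a)|\le\frac2\delta\max_\pm|\Gamma_\pm-1| . \tag{7}
$$
Hence $\mathbb E_{\mu_H}(\hat f_g(a)-f_H(a))^2\le\varepsilon$, where $\varepsilon=8/(\delta^2N)=128r/(KN)$. Using $(x+y)^2\le2x^2+2y^2$ twice, we get, for every $a$,
$$
\tfrac12f_H(a)^2-\varepsilon\le\mathbb E_{\mu_H}\hat f_g(a)^2\le2f_H(a)^2+2\varepsilon . \tag{8}
$$

**Step 3: one event for all $H$.** Let $\phi_g(a)\in[0,1]$ be any fixed measurable function of $(g,a)$, and let $t>0$. We claim that, with probability at least $1-e^{-t}$,
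$$
\sum_{k=1}^m\mathbb E_{\mu_H}\phi_g(a_k)\ge\frac m2\,\mathbb E_a\mathbb E_{\mu_H}\phi_g(a)-Nd-t\qquad\text{for all }H\in\mathcal T. \tag{9}
$$

Put $F(g)=\frac m2\mathbb E_a\phi_g(a)-\sum_k\phi_g(a_k)$. Since $e^{-x}\le1-x/2$ on $[0,1]$, we have $\mathbb E_ae^{-\phi_g(a)}\le e^{-\mathbb E_a\phi_g(a)/2}$. By independence, $\mathbb E_{a_1,\dots,a_m}e^{F(g)}\le1$ for every $g$.

Let $\pi$ be the law of $2N$ independent standard complex Gaussian vectors. By Fubini and Markov, $\mathbb E_\pi e^F\le e^t$ with probability at least $1-e^{-t}$. This event does not involve $H$. On it, Jensen's inequality gives, for every $H\in\mathcal T$,
$$
\mathbb E_{\mu_H}\Big[F-\log\frac{d\mu_H}{d\pi}\Big]\le\log\mathbb E_\pi e^F\le t .
$$
A complex Gaussian vector $x$ with covariance $\Sigma\succeq I$ has log-density $x^*(I-\Sigma^{-1})x-\log\det\Sigma$ with respect to the standard one. The mean of this log-density is at most $\operatorname{tr}(\Sigma-I)$. Therefore
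$$
\mathbb E_{\mu_H}\log\frac{d\mu_H}{d\pi}\le N\,\frac dL\,\|H\|_1\le Nd .
$$
So $\mathbb E_{\mu_H}F\le Nd+t$, which is (9).

**Step 4: conclusion.** Apply (9) with $\phi_g=\hat f_g^{\,2}$, and insert (8) and (6). For all $H\in\mathcal T$,
$$
2\sum_kf_H(a_k)^2\ge\frac{m\beta}4-\frac52m\varepsilon-Nd-t .
$$
Take $N=\lceil5120\,r/c_0\rceil$, so that $\varepsilon\le\beta/40$, and take $t=m\beta/16$. If $m\ge CKrd$, each subtracted term is at most $m\beta/16$. The right side is then at least $m\beta/16$, and (5) gives $\sum_k|S_H(a_k)|\ge c_0m/(16\sqrt K)$. ∎

## 4. Proof of Theorem 1

Work on the event of Proposition 4. Let $Z$ be a minimizer in case (a) or case (b), and put $H=Z-X$. In both cases
$$
\|\mathcal A(H)\|_{\ell_q}\le2\eta,\qquad \|Z\|_1\le\|X\|_1+|\operatorname{tr}H| . \tag{10}
$$
The first inequality holds because $X$ and $Z$ both have residual at most $\eta$. The second holds in case (a) by minimality, and in case (b) because $\|Z\|_1-\|X\|_1=\operatorname{tr}H$.

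Let $\Pi$ project onto the span of $r$ orthonormal eigenvectors of $X$ with the largest absolute eigenvalues. Put $\Pi'=I-\Pi$ and $\sigma=\sigma_r(X)$. The matrix $\Pi Z\Pi+\Pi'Z\Pi'$ is the average of $Z$ and its conjugate by the unitary $\Pi-\Pi'$. Hence
$$
\|Z\|_1\ge\|\Pi Z\Pi\|_1+\|\Pi'Z\Pi'\|_1\ge\big(\|X\|_1-\sigma-\|\Pi H\Pi\|_1\big)+\big(\|\Pi'H\Pi'\|_1-\sigma\big).
$$
By (10), it follows that $\|\Pi'H\Pi'\|_1\le\|\Pi H\Pi\|_1+|\operatorname{tr}H|+2\sigma$.

Now $H=\Pi H+\Pi'H\Pi+\Pi'H\Pi'$. Each of $\Pi H$, $\Pi'H\Pi$ and $\Pi H\Pi$ has rank at most $r$, and so has nuclear norm at most $\sqrt r\|H\|_2$. Therefore
$$
\|H\|_1\le3\sqrt r\,\nu(H)+2\sigma .
$$
If $\nu(H)\le2\sigma/\sqrt r$, we are done. Otherwise $H/\nu(H)\in\mathcal T$, and Proposition 4 and (10) give
$$
\frac{cm}{\sqrt K}\,\nu(H)\le d\,\|\mathcal A(H)\|_{\ell_1}\le2d\,m^{1-1/q}\,\eta .
$$
Since $\|H\|_2\le\nu(H)$, Theorem 1 follows. ∎

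## 5. Addendum: the dependence on the rank

For stabilizer states $K=r+1$. In this case [1] requires $Cr^3d\log d$ measurements, and its authors suggest that the scaling in $r$ is an artifact of their proof. Applying (9) at dyadic scales confirms this. The layering is similar in spirit to that of Haviv and Regev [15].

**Theorem 5.** *Theorem 1 remains true under the condition $m\ge Crd\log^2(2K)$. In particular, $Crd\log^2(2r)$ measurements suffice for every Clifford orbit.*

*Proof.* Only Step 4 of Proposition 4 changes. Let $J$ be the least integer with $\theta:=4^{-J}\le\beta/1000$, so that $J\le C\log(2K)$. Put $t=m\beta/1000$. For $1\le j\le J$, put $\tau_j=2^{-j}$ and $N_j=\lceil64J/(\delta\tau_j)^2\rceil$.

The Chernoff bound for exponential variables states that $\mathbb P(|\Gamma_\pm-1|>x)\le2e^{-Nx^2/4}$ for $0<x\le1$. With $N=N_j$, inequality (7) therefore gives, for every $a$,
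$$
\mu_H\big(|\hat f_g(a)-f_H(a)|>\tau_j\big)\le4e^{-4J}\le\theta .
$$
Apply (9) with $N=N_j$ and $\phi_g=\mathbf 1\{\hat f_g>2\tau_j\}$. With probability at least $1-Je^{-t}$, for all $j\le J$ and all $H\in\mathcal T$,
$$
\#\{k:f_H(a_k)>\tau_j\}\ge\frac m2\,\mathbb P(f_H>3\tau_j)-\frac32m\theta-N_jd-t . \tag{11}
$$
We have $\sum_j\tau_j^2\le\frac13$ and, for $0\le x\le1$,
$$
\sum_j\tau_j^2\mathbf 1\{x>\tau_j\}\le2x^2,\qquad \sum_j\tau_j^2\mathbf 1\{x>3\tau_j\}\ge\frac{x^2}{36}-\theta .
$$
The last inequality holds because either $x\le3\tau_J$, or $3\tau_j<x\le6\tau_j$ for some $j\le J$. Multiply (11) by $\tau_j^2$, sum over $j$ and use (6):
$$
2\sum_kf_H(a_k)^2\ge\frac{m\beta}{72}-m\theta-\frac{65J^2d}{\delta^2}-t .
$$
Since $\delta^{-2}=16r/K$, the condition $m\ge CJ^2rd$ ensures that $65J^2d/\delta^2\le t$. The right side is then at least $m\beta/100$, and $Je^{-t}\le e^{-t/2}$. Inequality (5) now gives the conclusion of Proposition 4, and Section 4 applies unchanged. ∎
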